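\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\Re{{\rm Re}\,}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cS{{\mathcal S}}
\def\cH{{\mathcal H}}
\def\bc{{\mathbf c}}

\begin{document}

\title[Small balls and Chung's LIL for algebraic spectral densities]
{Small ball probabilities and Chung-type law of the iterated logarithm for Gaussian random fields with algebraic spectral densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the logarithmic small ball probability, in the supremum norm, of every Gaussian random field whose spectral density is temperate and is built from polynomials by sums, products and real powers. This covers local solutions of $P(\partial)u=\dot W$ for an arbitrary differential operator with constant coefficients. Once the volume growth of the superlevel sets of the density is known, exactly two rates are possible, and a convexity property of these sets decides between them. We also prove a Chung-type law of the iterated logarithm without local nondeterminism. Its normalization contains a triple logarithm precisely when the spectrum is asymptotically curved.
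\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find the small ball rate and the Chung-type law of the iterated logarithm (LIL) for a class of Gaussian random fields large enough to contain solutions of linear SPDEs of every type. Our starting point is the work of Lee and Xiao \cite{LX}. They consider fields on $\R^k$ which have a harmonizable-type representation and are strongly locally nondeterministic (strongly LND) for the metric $\Delta(x,y)=\sum_j|x_j-y_j|^{\alpha_j}$. For such fields the small ball function
\[
\phi(\eps)=-\log\P\Big\{\sup_{x\in T}|v(x)|\le\eps\Big\}
\]
has order $\eps^{-Q}$, where $Q=\sum_j\alpha_j^{-1}$, and Chung's LIL holds with the normalization $r(\log\log(1/r))^{-1/Q}$. Strong LND suits the heat equation. It fails for the Brownian sheet and for equations that propagate waves. We ask what takes the place of these results for
\begin{equation}\label{spde}
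P(\partial)u=\dot W
\end{equation}
when $P$ is an arbitrary polynomial.

We prove two main theorems. Suppose that the covariance of $v$ is comparable to that of a stationary field whose spectral density $f$ is built from polynomials by sums, products and real powers. If $f$ is temperate, the set $\{f>t\}$ has volume of order $t^{-p}(\log(1/t))^\nu$, and Theorem \ref{Thm:SB} states that
\[
\phi(\eps)\asymp\eps^{-2p/(1-p)}\big(\log(1/\eps)\big)^{(\nu+\iota p)/(1-p)}.
\]
Here $\iota=0$ if most of $\{f>t\}$ can be covered by boundedly many convex sets of comparable volume, and $\iota=1$ otherwise. No intermediate behavior occurs. Theorem \ref{Thm:LIL} gives Chung's LIL with the normalization
\[
r\,(\log\log(1/r))^{-1/q}\,(\log\log\log(1/r))^{\iota_0/2}.
\]
The number $q\le Q$ is the anisotropic dimension of the scaling limit of the spectral measure, and $\iota_0\in\{0,1\}$ records whether that limit is flat or curved. As an illustration, adding the term $\partial_x^3u$ to the one-dimensional stochastic heat equation changes the order of $\phi(\eps)$ from $\eps^{-6}$ to $\eps^{-6}\log^3(1/\eps)$.

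Kuelbs and Li \cite{KL} related small ball probabilities to the entropy of the Cameron--Martin ball. Mourtada \cite{Mo} has recently characterized them, for all Gaussian processes, through the entropy and local widths of the convex hull of the index set. For a given field these quantities are hard to compute, and explicit sharp rates are known mainly in two families. The first consists of strongly LND fields; see \cite{LX} and, for recent applications to SPDEs, \cite{CLX,HL}. The second consists of tensor products. Talagrand \cite{T94} found the rate for the two-parameter Brownian sheet, and fractional sheets were studied in \cite{MS,BL}. In higher dimensions the upper bound for $\phi$ is due to Dunker et al.\ \cite{DKLL}. The matching lower bound was a long-standing conjecture, proved recently by Bilyk, Neumayer and Ullrich \cite{BNU}, who also treat fractional and integrated sheets. Chung's LIL for fractional Brownian sheets and the one-dimensional wave equation is studied in \cite{Lee}.

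Compared with these results, we require neither local nondeterminism nor a product structure, and the rates of both families are instances of one formula. Our probabilistic tools come from earlier work: Lemma \ref{Lem:lower} is the convexity argument of \cite{BNU}, and Lemma \ref{Lem:chain} is a variant of Talagrand's chaining bound \cite{T93}. The new part is geometric. We use resolution of singularities to cut the spectrum into pieces, and we compare the volume of each piece with that of its convex hull. Only three situations are possible. The dominant pieces are curved by a power of the frequency, or they form a hyperbolic cross of boxes, or they are boundedly many boxes. The first two give the same extra logarithm, and the third gives none. We determine orders of magnitude only, and do not identify the limiting constants.

Section 2 contains the assumptions, and Section 3 proves two small ball estimates for stationary fields. Section 4 describes the pieces of the spectrum. The main theorems are proved in Sections 5 and 6. Section 7 applies them to \eqref{spde}, and Section 8 works out examples.

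\section{Assumptions}

Let $T\subset\R^k$ be a compact rectangle with nonempty interior, and let $v=\{v(x),x\in T\}$ be a continuous centered real Gaussian field. The letters $c,C$ denote positive constants that may change from line to line. We write $\asymp$ for two-sided bounds up to such constants, and $|A|$ for Lebesgue measure.

A function $f$ on $\R^k$ is \emph{tame} if it is comparable, almost everywhere, to a function obtained from $|P_1|,\dots,|P_n|$ by finitely many sums, products and real powers, where the $P_j$ are nonzero real polynomials. It is \emph{temperate} if it is positive and $f(\xi+\eta)\le C(1+|\eta|)^Cf(\xi)$ for all $\xi,\eta$. We put $\|\varphi\|_f^2=\int|\widehat\varphi|^2f\,d\xi$.

\begin{assumption}\label{a1}
There is an integrable tame function $f$ such that
\[
\E\Big(\sum_ia_iv(x^i)\Big)^2\asymp\Big\|\sum_ia_i\delta_{x^i}\Big\|_f^2,
\]
uniformly over all finite families $x^i\in T$, $a_i\in\R$. We write $F(d\xi)=f(\xi)\,d\xi$.
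\end{assumption}

\begin{assumption}\label{a2}
The function $f$ is temperate.
\end{assumption}

\begin{assumption}\label{a3}
There are $\alpha_1,\dots,\alpha_k\in(0,1)$ such that $F\{\rho>\lambda\}\asymp\lambda^{-2}$ for $\lambda\ge1$, where $\rho(\xi)=\sum_j|\xi_j|^{\alpha_j}$.
\end{assumption}

Assumption \ref{a1} does not require stationary increments. Assumption \ref{a2} is used only for Theorem \ref{Thm:SB}, and Assumption \ref{a3} only for Theorem \ref{Thm:LIL}.

Assumption \ref{a3} follows from Assumption \ref{a1} whenever $\|v(x)-v(y)\|_{L^2}\asymp\Delta(x,y)=\rho(x-y)$, as in \cite{LX}. Indeed, the upper bound is the usual truncation inequality. That bound implies that the frequencies with $\rho\le\eta/r$ contribute at most $C\eta^cr^2$ to the variance of an increment with $\Delta(x,y)=r$. Taking $\eta$ small gives the lower bound.

\section{Two small ball estimates}

For a finite measure $\mu$ on $\R^k$ with mass $\|\mu\|$, let $X_\mu$ be the centered stationary Gaussian field with covariance $\Re\widehat\mu$, and let
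\[
\phi_\mu(\eps)=-\log\P\Big\{\sup_{[-1,1]^k}|X_\mu|\le\eps\Big\}.
\]
We use three classical facts. By Anderson's inequality \cite{An}, increasing the covariance as a quadratic form decreases the probability of every symmetric convex set. In particular $\phi_\mu$ increases with $\mu$, and in small ball estimates we may replace $v$ by $X_F$ at the cost of a constant factor in the radius. By independence, $\phi_{\sum\mu_i}(\sum\eps_i)\le\sum\phi_{\mu_i}(\eps_i)$. By the Khatri--\v Sid\'ak inequality \cite{Kh,Si}, a symmetric slab and a symmetric convex set are positively correlated under a centered Gaussian measure.

The first lemma is the argument of \cite[Section 2]{BNU}, written for a stationary field.

\begin{lemma}\label{Lem:lower}
Let $\mu$ be a compactly supported probability measure, $B\ge8$ and $N\ge16B^2$. If
\begin{equation}\label{second}
\int_{[-2,2]^k}|\widehat\mu|^2e^{B|\widehat\mu|}\,dx\le1/N,
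\end{equation}
then $\phi_\mu(\sqrt B/4)\ge cN$, with a universal constant $c$.
\end{lemma}

\begin{proof}
Let $U=2^{-k}e^{-B/2}\int_{[-1,1]^k}\cosh(\sqrt B\,X_\mu)\,dx$. Then $\E U=1$, and the variance of $U$ is the average of $\cosh(B\,\Re\widehat\mu(x-y))-1$ over $x,y\in[-1,1]^k$. By \eqref{second} it is at most $\eta^2$, where $\eta=B/\sqrt N\le1/4$.

Let $\mathsf N$ be the standard normal distribution function. Since $\log U$ is a convex function of the sample path, Ehrhard's inequality \cite{Eh} shows that $\Theta(t)=\mathsf N^{-1}(\P\{\log U\le t\})$ is concave. Put $t_\pm=\log(1\pm2\eta)$ and $z=\mathsf N^{-1}(3/4)$. Chebyshev's inequality gives $\Theta(t_-)\le-z$ and $\Theta(t_+)\ge z$. As $t_->-1$ and $t_+-t_-\le6\eta$, concavity yields
\[
\Theta(-B/4)\le-\frac{z(B/4-1)}{3\eta}\le-\frac{z\sqrt N}{24}.
\]
Finally, $\sup|X_\mu|\le\sqrt B/4$ implies $\log U\le-B/4$.
\end{proof}

\begin{remark}\label{Rmk:lower}
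Suppose that $N$ is large and $\int_{[-2,2]^k}|\widehat\mu|^2\le C/N$. Taking $B=8$ gives $\phi_\mu(c)\ge cN$. Suppose in addition that
\begin{equation}\label{peak}
\big|\{x\in[-2,2]^k:|\widehat\mu(x)|>1/\log N\}\big|\le CN^{-1-c_1}.
\end{equation}
Then the integral in \eqref{second} is $O(1/N)$ for $B=c_1\log N$, and so $\phi_\mu(c\sqrt{\log N})\ge cN$.
\end{remark}

We turn to estimates in the other direction.

\begin{lemma}\label{Lem:chain}
Let $Y$ be a separable centered Gaussian process with variances at most $1$. Suppose that, for $0<\delta\le1$, its index set has a $\delta$-net in the canonical metric with at most $H\delta^{-k}$ points. Let $0<\tau\le1$, and suppose that every $Y(x)$ is within $L^2$-distance $\tau$ of a fixed $R$-dimensional subspace of the underlying Gaussian space. Then, for $0<M\le H$ and $u^2=\log(eH/(M\tau))$,
\[
-\log\P\{\sup|Y|\le C\tau u\}\le2M+R\log(1/\tau),
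\]
where $C$ depends only on $k$.
\end{lemma}

\begin{proof}
First let $R=0$, so that the variances are at most $\tau^2$. Chain along nets of radii $\tau2^{-l}$, $l\ge0$. At level $l$ there are at most $H\tau^{-k}2^{kl}\le Me^{ku^2}2^{kl}$ links, each with standard deviation at most $2\tau2^{-l}$. Require each of them to be at most $2\tau2^{-l}C_1(u+l)$ in absolute value. These requirements imply $\sup|Y|\le C\tau u$. If $C_1$ is large, the Khatri--\v Sid\'ak inequality shows that their joint probability is at least
\[
\exp\Big(-2\sum_{l\ge0}Me^{ku^2}2^{kl}e^{-C_1^2(u+l)^2/2}\Big)\ge e^{-M}.
\]

In general write $Y=Y'+Y''$, where $Y'$ is the orthogonal projection on the given subspace. The two terms are independent, and their canonical metrics are at most that of $Y$. The first case applies to $Y''$. With $\tau=1$ it also gives $\P\{\sup|Y'|\le Cu\}\ge e^{-M}$. Dilating a subset of $\R^R$ by $\tau$ multiplies its standard Gaussian measure by at least $\tau^R$, and the lemma follows.
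\end{proof}

Let $V(\mu)$ be the least number of unit cubes that cover $\operatorname{supp}\mu$, and let
\[
H(\mu)=\big|\operatorname{conv}(\operatorname{supp}\mu)+[-1,1]^k\big|.
\]

\begin{proposition}\label{Prop:upper}
Let $N\ge1$, $\sigma>0$, $A\ge e$ and $\mu\le\sum_i\mu_i$. Let $d_i\ge1$ be numbers with $\#\{i:d_i\le d\}\le Cd^C$ for all $d\ge1$. Suppose that for every $i$,
\[
\|\mu_i\|\le\sigma^2e^{Cd_i},\qquad H(\mu_i)\le ANe^{Cd_i},
\]
and that at least one of the following holds:
\[
{\rm(a)}\quad\|\mu_i\|\le C\sigma^2e^{-cd_i};\qquad\qquad{\rm(b)}\quad V(\mu_i)\le CNe^{-cd_i}.
\]
Then $\phi_\mu(C'\sigma\sqrt{\log A})\le C'N$, where $C'$ depends only on $k,c,C$.
\end{proposition}

\begin{proof}
Fix $i$. Let $K=\operatorname{conv}(\operatorname{supp}\mu_i)$ and $\xi_0\in K$. Let $W_1,W_2$ be independent white noises with control measure $\mu_i/\|\mu_i\|$. We can write
\[
X_{\mu_i}(x)=\|\mu_i\|^{1/2}\,\Re\big(e^{ix\cdot\xi_0}Y(x)\big),\qquad Y(x)=\int e^{ix\cdot(\xi-\xi_0)}(W_1+iW_2)(d\xi).
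\]
Regard the real and imaginary parts of $Y$ as one process on two copies of $[-1,1]^k$. On each copy, the canonical metric is at most the norm whose unit ball is the polar of $K-K+[-1,1]^k$. This ball lies in $[-1,1]^k$ and has volume at least $c/H(\mu_i)$. Hence Lemma \ref{Lem:chain} applies with $H=CANe^{Cd_i}$ and $M=Ne^{-d_i}$.

In case (a) take $\tau=1$ and $R=0$. In case (b) take $\tau=e^{-C_2d_i}$ with $C_2$ large. By Taylor's formula on each covering cube, the integrands defining $Y$ are uniformly within $\tau$ of piecewise polynomials of degree $O(d_i)$. So we may take $R\le CV(\mu_i)d_i^k$. In both cases we obtain, with new constants,
\[
\phi_{\mu_i}\big(C\sigma e^{-cd_i}\sqrt{\log A}\big)\le CNe^{-cd_i}.
\]
Now sum over $i$.
\end{proof}

\section{Resolution of the spectral density}

Let $\cO=[0,\infty)^k$, and order $\Z^k$ coordinatewise. A \emph{series with leading exponent} $\beta\in\Z^k$ is a sum $\sum_{\gamma\le\beta}c_\gamma e^{\gamma\cdot s}$, with $c_\beta\ne0$, which converges absolutely on $[-1,\infty)^k$ and whose modulus is comparable to $e^{\beta\cdot s}$ on $\cO$.

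A continuous function on $\cO$ is \emph{piecewise linear} if $\cO$ is a finite union of simplicial cones on each of which the function is linear. If $g\ge0$ is piecewise linear, then
\begin{equation}\label{dist}
g(s)\ge c\,\operatorname{dist}(s,\{g=0\}).
\end{equation}
To see this, expand $s$ in the generators of its cone and drop the generators at which $g>0$.

\begin{lemma}\label{Lem:charts}
Let $f$ be tame. There are finitely many injective maps $\Phi:\cO\to\R^k$, called charts, whose images cover almost all of $\R^k$, such that for each chart:
\begin{enumerate}
\item[(i)] each coordinate $\Phi_i$ is a series with a leading exponent $\beta^i$, and $\det\Phi'$ is a series with a leading exponent $b$;
\item[(ii)] $f(\Phi(s))\asymp e^{-a(s)}$ almost everywhere, with $a$ piecewise linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitutions $\xi_i=y_i$ or $\xi_i=1/y_i$ cover $\R^k$ by $2^k$ copies of $[-1,1]^k$. In each copy, the polynomials defining $f$ become polynomials in $y$ divided by monomials. Let $R$ be the product of these polynomials and $y_1\cdots y_k$.

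We use Hironaka's theorem \cite{Hi} in the following form \cite[Theorem 2.3]{Wa}. Over a neighborhood of any point there is a proper analytic map $\pi$ from a real-analytic manifold, which is an isomorphism over $\{R\ne0\}$, and which has this property: in suitable coordinates $z$ centered at any point of the manifold, both $R\circ\pi$ and $\det\pi'$ are monomials times nonvanishing analytic functions. By unique factorization, each factor of $R\circ\pi$ has the same form.

Around each point choose a sufficiently small coordinate cube $\{|z_j|<\delta\}$. By compactness and properness, finitely many cubes suffice. On each orthant of each cube put $z_j=\pm\delta e^{-s_j}$. This gives (i). It also shows that each defining polynomial is comparable in modulus to the exponential of a linear function of $s$. Sums, products and powers of functions comparable to $e^{-a(s)}$ correspond to minima, sums and multiples of the exponents $a$, which gives (ii).
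\end{proof}

Put $m(s)=a(s)-b\cdot s$. Then
\begin{equation}\label{F}
F\asymp\sum_\Phi\Phi_*\big(e^{-m(s)}ds\big),\qquad m(s)\ge c|s|.
\end{equation}
The inequality holds because $F$ is finite: a unit neighborhood of a ray on which $m\le0$ would have infinite mass.

We need the following uniform estimates. Let $\mathcal F$ be a family of nonconstant real-analytic functions on a neighborhood of a closed cube $J$, and suppose that $\mathcal F$ is compact in $C^\infty$. For smooth $\chi$ supported in $J$,
\begin{equation}\label{vdc}
\sup_{\varphi\in\mathcal F}\Big|\int e^{i\lambda\varphi}\chi\Big|\le C|\lambda|^{-c},\qquad
\lim_{\eta\to0}\ \sup_{\varphi\in\mathcal F,\,y\in\R}\big|J\cap\{|\varphi-y|\le\eta\}\big|=0.
\end{equation}
Indeed, by compactness there is $M$ such that $\max_{1\le|\beta|\le M}|\partial^\beta\varphi|\ge c$ on $J$ for all $\varphi\in\mathcal F$. The first estimate then follows from a partition of unity and van der Corput's lemma \cite[Chapter VIII, Proposition 5]{St}. If the second failed, a limit function would have a level set of positive measure.

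Fix a chart and write $\Phi(s)=\sum_\gamma\bc_\gamma e^{\gamma\cdot s}$ with $\bc_\gamma\in\R^k$. The Cauchy--Binet formula gives
\[
\det\Phi'(s)=\sum_{\{\gamma^1,\dots,\gamma^k\}}\det(\bc_{\gamma^1},\dots,\bc_{\gamma^k})\det(\gamma^1,\dots,\gamma^k)\,e^{(\gamma^1+\dots+\gamma^k)\cdot s}.
\]
The coefficient of $e^{b\cdot s}$ is not zero. We can therefore fix $\gamma^1,\dots,\gamma^k$ such that
\begin{equation}\label{basis}
\gamma^1+\dots+\gamma^k=b,\quad\text{and both $(\gamma^i)$ and $(\bc_{\gamma^i})$ are bases of $\R^k$.}
\end{equation}
Given a finite set $\cA\subset\Z^k\setminus\{0\}$ containing the $\gamma^i$, define
\[
K_s=\operatorname{conv}\{\pm\bc_\gamma e^{\gamma\cdot s}:\gamma\in\cA\},\qquad\|x\|_s=\max_{\gamma\in\cA}|x\cdot\bc_\gamma|e^{\gamma\cdot s}.
\]
Let $w(s)$ be the maximum of $\sum_{\gamma\in\cA'}\gamma\cdot s$ over those $\cA'\subset\cA$ for which $(\bc_\gamma)_{\gamma\in\cA'}$ is a basis. Then
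\begin{equation}\label{w}
w(s)\ge b\cdot s,\qquad|K_s|\asymp e^{w(s)},\qquad|\{x:\|x\|_s\le1\}|\asymp e^{-w(s)}.
\end{equation}

The pieces of the spectrum are the sets $\Omega_s=\Phi(s+[0,1]^k)$, $s\in\cO$. They satisfy $|\Omega_s|\asymp e^{b\cdot s}$. Fix a smooth probability density supported in $(0,1)^k$, and let $\mu_s$ be its image under $\Phi(s+\cdot)$. The next lemma shows that $w(s)-b\cdot s$ measures how curved $\Omega_s$ is.

\begin{lemma}\label{Lem:pieces}
The set $\cA$ can be chosen so that the following hold for all $s\in\cO$.
\begin{enumerate}
\item[(i)] $\Omega_s\subset\bc_0+CK_s$ and $|\widehat\mu_s(x)|\le C\|x\|_s^{-c}$.
\item[(ii)] For each $\eta>0$ there is $c_\eta>0$ such that $K-K\supset c_\eta K_s$ for every compact convex $K$ with $|K\cap\Omega_s|\ge\eta|\Omega_s|$.
\item[(iii)] If $w(s)=b\cdot s$, then $\Omega_s$ contains a translate of $cK_s$, and
\[
\|x\|_s\asymp\max_i|x\cdot\bc_{\gamma^i}|e^{\gamma^i\cdot s},\qquad|\widehat\mu_s(x)|\le C(1+\|x\|_s)^{-2k}.
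\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\gamma$ be an upper bound for all exponents of $\Phi$. By Hilbert's basis theorem, the submodule of $\R[z_1,\dots,z_k]^k$ generated by the elements $\bc_\gamma z^{\bar\gamma-\gamma}$, $\gamma\ne0$, is generated by finitely many of them. Let $\cA$ consist of their exponents and the $\gamma^i$.

Comparing coefficients, we see that each $\bc_\gamma$ with $\gamma\ne0$ lies in the span of $\{\bc_\beta:\beta\in\cA,\ \beta\ge\gamma\}$. There are only finitely many such spanning families, so the coefficients can be taken to be $O(|\bc_\gamma|)$. Hence
\[
|x\cdot\bc_\gamma|e^{\gamma\cdot s}\le C|\bc_\gamma|\,\|x\|_s\qquad(\gamma\ne0,\ s\in\cO).
\]
It follows that the functions
\begin{equation}\label{family}
t\mapsto x\cdot(\Phi(s+t)-\bc_0)/\|x\|_s\qquad(x\ne0,\ s\in\cO)
\end{equation}
have the form $\sum_{\gamma\ne0}\lambda_\gamma e^{\gamma\cdot t}$ with $|\lambda_\gamma|\le C|\bc_\gamma|$ and $\max_{\gamma\in\cA}|\lambda_\gamma|=1$. The set of all such sums is a compact family of nonconstant analytic functions near $[0,1]^k$. Its boundedness and the first part of \eqref{vdc} give (i).

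Since $|\det\Phi'|\asymp e^{b\cdot s}$ on $s+[0,1]^k$, the second part of \eqref{vdc} shows that a set $K$ as in (ii) satisfies $\sup_{\xi\in K-K}x\cdot\xi\ge c_\eta\|x\|_s$ for all $x$. This is (ii).

Suppose that $w(s)=b\cdot s$, and expand $\bc_\gamma$, $\gamma\in\cA$, in the basis $(\bc_{\gamma^i})$. If $\bc_{\gamma^i}$ occurs, exchanging it for $\bc_\gamma$ gives another basis, so $\gamma\cdot s\le\gamma^i\cdot s$. This proves the formula for $\|x\|_s$. Now write
\[
\Phi(s+t)-\bc_0=\sum_i\bc_{\gamma^i}e^{\gamma^i\cdot s}\,\Psi_{s,i}(t).
\]
By that formula and the boundedness of \eqref{family}, the maps $\Psi_s$ are bounded in $C^\infty$. By \eqref{basis}, $|\det\Psi_s'|\asymp1$ on $[0,1]^k$. The inverse function theorem and integration by parts give the remaining claims.
\end{proof}

\section{The small ball probability}

Let $\Lambda_t=\{\xi:f(\xi)>t\}$. We call $f$ \emph{flat} if for every $\delta>0$ there is $M$ with the following property. For all small $t$, the set $\Lambda_t$ can be covered, up to a subset of volume $\delta|\Lambda_t|$, by $M$ convex sets of volume at most $M|\Lambda_t|$.

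\begin{theorem}\label{Thm:SB}
Under Assumptions \ref{a1} and \ref{a2}, there are $p\in(0,1)$ and $\nu\in\{0,\dots,k-1\}$ such that $|\Lambda_t|\asymp t^{-p}(\log(1/t))^\nu$ as $t\to0$. Let $\iota=0$ if $f$ is flat, and $\iota=1$ otherwise. Then, as $\eps\to0$,
\begin{equation}\label{SB}
-\log\P\Big\{\sup_{x\in T}|v(x)|\le\eps\Big\}\asymp\eps^{-2p/(1-p)}\big(\log(1/\eps)\big)^{(\nu+\iota p)/(1-p)}.
\end{equation}
If $\nu\ge1$, then $f$ is not flat.
\end{theorem}

The volume asymptotics is a standard consequence of resolution of singularities. We derive it because the same sets are needed for \eqref{SB}.

\begin{proof}
By Anderson's inequality and an affine change of variables, we may assume that $v=X_F$ and $T=[-1,1]^k$.

\smallskip
\emph{Step 1: the dominant pieces.}
A temperate integrable function is bounded, so $a\ge0$ in every chart. Also, $b\cdot s>0$ somewhere in some chart. Otherwise \eqref{F} would make $f^\eta$ integrable for all $\eta\in(0,1)$, whereas $f\ge c(1+|\xi|)^{-C}$. Let $p$ be the smallest number such that
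\[
g(s):=p\,a(s)-b\cdot s\ge0
\]
in all charts. By \eqref{F} we have $0<p<1$, and $g$ has a nonzero root in some chart. In each chart, $Z=\{g=0\}$ is a finite union of polyhedral cones on which $a$ is linear and comparable to $|s|$. Let $\nu+1$ be the largest dimension of such a cone over all charts, and call the cones of this dimension \emph{dominant}.

For large $n$ put
\[
N=e^{pn}n^\nu,\qquad\sigma^2=Ne^{-n}.
\]
For integers $i,l\ge0$, let $S_{i,l}=\{s\in\cO:i\le a(s)<i+1,\ l\le g(s)<l+1\}$. By \eqref{dist}, this set is within distance $C(1+l)$ of $\{s\in Z:|a(s)-i|\le C(1+l)\}$. Therefore
\begin{equation}\label{vol}
|\Phi(S_{i,l})|\le C(1+i)^\nu(1+l)^ke^{pi-l}.
\end{equation}

Next, choose $\omega$ with $a(\omega)=1$ in the relative interior of a dominant cone, and a small $\delta>0$. Let $\cS_n$ be a maximal subset of this cone, $2$-separated in the maximum norm, on which $a(s)=n$ and $|s-n\omega|\le\delta n$. Then $\#\cS_n\asymp n^\nu$. The pieces $\Omega_s$, $s\in\cS_n$, are disjoint, have volume of order $e^{pn}$, and satisfy $f\asymp e^{-n}$. Together with \eqref{vol}, this gives $|\Lambda_{e^{-n}}|\asymp N$.

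Exactly one of the following holds.
\begin{enumerate}
\item[(I)] $w(s)>b\cdot s$ somewhere on a dominant cone.
\item[(II)] $w(s)=b\cdot s$ on all dominant cones, and $\nu\ge1$.
\item[(III)] $w(s)=b\cdot s$ on all dominant cones, and $\nu=0$.
\end{enumerate}
In case (I) we choose $\omega$ and $\delta$ so that $w(s)\ge(p+c)n$ on $\cS_n$. For the moment define $\iota=1$ in cases (I) and (II), and $\iota=0$ in case (III). We shall prove that
\begin{equation}\label{goal}
\phi_F(c\sigma n^{\iota/2})\ge cN,\qquad\phi_F(C\sigma n^{\iota/2})\le CN.
\end{equation}
Since $\sigma^2n^\iota=e^{-(1-p)n}n^{\nu+\iota}$, these bounds imply \eqref{SB}. Step 4 shows that the two definitions of $\iota$ agree.

\smallskip
\emph{Step 2: the first bound in \eqref{goal}.}
Let $\mu$ be the average of the measures $\mu_s$, $s\in\cS_n$. Its density is at most $C/N$. Hence $\sigma^2\mu\le CF$, and $\int|\widehat\mu|^2\le C/N$ by Plancherel's theorem. Remark \ref{Rmk:lower} settles case (III).

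In case (I), Lemma \ref{Lem:pieces}(i) and \eqref{w} give
\[
|\{|\widehat\mu|>1/\log N\}|\le\sum_{s\in\cS_n}|\{|\widehat\mu_s|>1/\log N\}|\le n^Ce^{-(p+c)n}.
\]
So \eqref{peak} holds, and Remark \ref{Rmk:lower} applies again.

In case (II) we use a count similar to that for dyadic rectangles in \cite{BNU}. Take $y_i=x\cdot\bc_{\gamma^i}$ as coordinates, and set
\[
\theta(x)=\Big(-pn-\sum_i\log|y_i|\Big)_+,\qquad R(x)=\sum_{s\in\cS_n}\Big(1+\max_i|y_i|e^{\gamma^i\cdot s}\Big)^{-2k}.
\]
By Lemma \ref{Lem:pieces}(iii), $|\widehat\mu|\le Cn^{-\nu}R$. Suppose that $s\in\cS_n$ and $\max_i|y_i|e^{\gamma^i\cdot s}\le e^l$, where $l\ge0$. The $k$ numbers $l-\log|y_i|-\gamma^i\cdot s$ are then nonnegative. Their sum is at most $\theta+kl$, because $\sum_i\gamma^i\cdot s=b\cdot s=pn$.

The $\gamma^i$ form a basis, so all such $s$ lie in a set of diameter $C(\theta+l)$. As $\cS_n$ is a separated subset of a $\nu$-dimensional plane, there are at most $C\min(1+\theta+l,n)^\nu$ of them. Summing over $l$ gives
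\[
R\le C\min(1+\theta,n)^\nu,\qquad\text{and hence}\qquad|\widehat\mu|\le C(1+\theta)/n.
\]
Thus, for $B=c_1n$ with $c_1$ small,
\[
\int|\widehat\mu|^2e^{B|\widehat\mu|}\,dx\le Cn^{-2\nu}\int R\,(1+\theta)^\nu e^{\theta/2}\,dx.
\]
In the term of $R$ indexed by $s$, substitute $y_i'=y_ie^{\gamma^i\cdot s}$. The Jacobian is $e^{-pn}$, and $\theta=(-\sum_i\log|y_i'|)_+$. The resulting integral is finite and does not depend on $s$ or $n$. The right-hand side is therefore at most $Cn^{-\nu}e^{-pn}=C/N$, and Lemma \ref{Lem:lower} completes this step.

\smallskip
\emph{Step 3: the second bound in \eqref{goal}.}
In each chart, let $F_{i,l}$ be the restriction of $F$ to $\Phi(S_{i,l})$, and let $d=d_{i,l}=1+|i-n|+l$. By \eqref{vol},
\[
\|F_{i,l}\|\le C\sigma^2d^{\,C}e^{-(1-p)(i-n)-l}.
\]
If $i\ge n$ or $l\ge n-i$, this gives condition (a) of Proposition \ref{Prop:upper}. Otherwise $d\le1+2(n-i)$. Since $f$ is temperate, the unit neighborhood of $\Phi(S_{i,l})$ lies in $\Lambda_{ce^{-i}}$. Hence $V(F_{i,l})\le Ce^{pi}(1+i)^\nu$, which gives condition (b).

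It remains to bound the convex hulls. On $S_{i,l}$ we have $|s|\le Cm(s)\le C(1+i+l)$, so $H(F_{i,l})\le e^{C(n+d)}$. Proposition \ref{Prop:upper} with $A=e^{Cn}$ settles cases (I) and (II).

In case (III), each $Z$ is $\{0\}$ or a finite union of rays. We can therefore split $S_{i,l}$ into boundedly many parts, each within distance $C(1+l)$ of a single point $s'\in Z$. By Lemma \ref{Lem:pieces}(i), the image of such a part lies in $\bc_0+e^{C(1+l)}K_{s'}$. By Lemma \ref{Lem:pieces}(iii) and temperateness,
\[
|K_{s'}+[-1,1]^k|\le C\,|\Omega_{s'}+[-1,1]^k|\le Ce^{p\,a(s')}\le e^{pi+C(1+l)}.
\]
So each part $F'$ of $F_{i,l}$ satisfies
\begin{equation}\label{hull}
H(F')\le Ne^{Cd}.
\end{equation}
Proposition \ref{Prop:upper} now applies with $A=e$.

\smallskip
\emph{Step 4: flatness.}
Up to a null set, $\Lambda_{e^{-n}}$ is covered by the sets $\Phi(S_{i,l})$ with $i\le n+C$. By \eqref{vol}, those with $d_{i,l}>d$ have total volume at most $Ce^{-cd}N$. In case (III), applying \eqref{hull} to the remaining ones shows that $f$ is flat.

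In cases (I) and (II), fix $M$ and $\eta>0$. Let $K$ be a convex set with $|K|\le MN$, which we may take to be compact. Call $s\in\cS_n$ \emph{captured} if $|K\cap\Omega_s|\ge\eta|\Omega_s|$. Recall that $|K-K|\le C|K|$. In case (I), Lemma \ref{Lem:pieces}(ii) and \eqref{w} show that no $s$ is captured when $n$ is large. In case (II), if $s$ and $s'$ are captured, the same lemma and \eqref{basis} give
\[
MN\ge c_\eta'\exp\Big(\sum_i\max(\gamma^i\cdot s,\gamma^i\cdot s')\Big)\ge c_\eta'\,e^{pn+c|s-s'|}.
\]
So only $O((\log n)^\nu)=o(n^\nu)$ points are captured.

As $\eta$ is arbitrary, in both cases $K$ meets $\bigcup_{s\in\cS_n}\Omega_s$ in a set of volume $o(N)$, uniformly in $K$. This union fills a fixed fraction of $\Lambda_{ce^{-n}}$. Hence $f$ is not flat.
\end{proof}

\section{Chung-type law of the iterated logarithm}

In this section Assumptions \ref{a1} and \ref{a3} are in force. Let $D_\lambda$ be the diagonal matrix with entries $\lambda^{1/\alpha_j}$, so that $\rho(D_\lambda\xi)=\lambda\rho(\xi)$. The field $r^{-1}X_F(D_rx)$ has the law of $X_{F_r}$, where
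\[
F_r=r^{-2}(D_r)_*F,\qquad F_r\{\rho>\lambda\}\le C\lambda^{-2}\quad(\lambda>0).
\]
A \emph{tangent measure} is a vague limit point of $F_r$ on $\R^k\setminus\{0\}$ as $r\to0$.

For $I\subset\{1,\dots,k\}$, let $\pi_I$ be the projection on the coordinates in $I$, and let $Q_I=\sum_{i\in I}\alpha_i^{-1}$. The \emph{dimension} $\dim G$ of a nonzero measure $G$ is the largest $Q_I$ for which $(\pi_I)_*G$ is not singular with respect to Lebesgue measure. For a linear subspace $L$ invariant under all $D_\lambda$, define $Q(L)$ by $\det(D_\lambda|_L)=\lambda^{Q(L)}$. We call $G$ \emph{flat} if removing finitely many invariant subspaces with $Q(L)=\dim G$ leaves a measure that is zero or has smaller dimension.

\begin{theorem}\label{Thm:LIL}
Under Assumptions \ref{a1} and \ref{a3}, all tangent measures have the same dimension $q\in(1,Q]$. Either all of them are flat, in which case put $\iota_0=0$, or none is, in which case put $\iota_0=1$. Let $x_0$ be an interior point of $T$. There is $\delta>0$ such that, for small $r$ and $r^\delta\le\eps\le\delta$,
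\begin{equation}\label{local}
-\log\P\Big\{\sup_{\Delta(x,x_0)\le r}|v(x)-v(x_0)|\le\eps r\Big\}\asymp\eps^{-q}\big(\log(1/\eps)\big)^{\iota_0q/2}.
\end{equation}
Moreover, there is a constant $\kappa\in(0,\infty)$ such that
\begin{equation}\label{LIL}
\liminf_{r\to0+}\ \sup_{\Delta(x,x_0)\le r}\frac{|v(x)-v(x_0)|}{r(\log\log(1/r))^{-1/q}(\log\log\log(1/r))^{\iota_0/2}}=\kappa\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}
We have $q=Q$ exactly when the tangent measures have an absolutely continuous part, and then $\iota_0=0$. Within our class this condition is thus necessary and sufficient for the normalization of \cite[Theorem 4.4]{LX} to be the correct one.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:LIL}]
\emph{Step 1: the tangent measures.}
In each chart, $1+\rho(\Phi(s))\asymp e^{\ell(s)}$, where
\[
\ell(s)=\max(0,\alpha_1\beta^1\cdot s,\dots,\alpha_k\beta^k\cdot s).
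\]
In this proof we put $g=m-2\ell$. By \eqref{F}, the upper bound in Assumption \ref{a3} forces $g\ge0$. It also prevents $g$ from vanishing on a two-dimensional cone, since that would give $F\{\rho>\lambda\}\ge c\lambda^{-2}\log\lambda$. So $g$ vanishes on at most finitely many rays. We label them, over all charts, by their points $\omega$ with $\ell(\omega)=1$.

Fix a small $\eta>0$ and let $\Gamma_\omega=\{s\in\cO:|s-\ell(s)\omega|\le\eta\ell(s)\}$. Outside these cones $g\ge c|s|$. Hence the part $F_*$ of $F$ outside the sets $\Phi(\Gamma_\omega)$ satisfies
\begin{equation}\label{rest}
F_*\{\rho>\lambda\}\le C\lambda^{-2-c}\qquad(\lambda\ge1).
\end{equation}
In particular there is at least one ray.

Every exponent $\gamma$ of $\Phi_i$ satisfies $\gamma\cdot\omega\le\beta^i\cdot\omega\le1/\alpha_i$. Let $\Phi^\omega_i$ be the sum of the terms with $\gamma\cdot\omega=1/\alpha_i$. Then $\Phi^\omega$ is not identically zero, has no constant term, and satisfies
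\[
\Phi^\omega(s+t\omega)=D_{e^t}\Phi^\omega(s).
\]
This identity extends it to $\cO+\R\omega$.

The numbers $\gamma\cdot\omega$ with $\gamma\le\beta^i$ have no finite accumulation point, so the omitted terms have $\gamma\cdot\omega\le1/\alpha_i-c_1$. Let $s\in\Gamma_\omega$, $t=\ell(s)$ and $s'=s-t\omega/2$. If $\eta$ is small, then $s'\in\cO$ and $\beta^i\cdot s'\le t/(2\alpha_i)+C\eta t$. Each omitted term satisfies $e^{\gamma\cdot s}\le e^{(1/\alpha_i-c_1)t/2}e^{\beta^i\cdot s'}$. Therefore
\begin{equation}\label{approx}
|\Phi_i(s)-\Phi_i^\omega(s)|\le Ce^{(1/\alpha_i-c)\ell(s)}\qquad(s\in\Gamma_\omega).
\end{equation}

Now let $t=\log(1/r)$. Integrate a continuous function with compact support in $\R^k\setminus\{0\}$ against $r^{-2}(D_r\Phi)_*(e^{-m}ds)$. Only points with $\ell(s)=t+O(1)$ contribute, and their weight is comparable to $e^{-g(s)}$. Charts without a ray contribute $o(1)$. Where the nearest ray is $\omega$, write $s=t\omega+s'$. By \eqref{dist} the weight is at most $Ce^{-c|s'|}$, and $m(t\omega+s')-2t$ equals a finite number $m_\omega(s')$ for large $t$. By \eqref{approx} and dominated convergence, every tangent measure satisfies
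\[
G\asymp\sum_\omega G_\omega,\qquad G_\omega=\Phi^\omega_*\big(\mathbf 1_{\cO+\R\omega}\,e^{-m_\omega(s')}ds'\big).
\]

Let $q_\omega$ be the largest $Q_I$ for which $\pi_I\Phi^\omega$ is a submersion somewhere. If it is a submersion somewhere, it is one almost everywhere by analyticity, and $(\pi_I)_*G_\omega$ is absolutely continuous. Otherwise its image is a null set by Sard's theorem. So $\dim G_\omega=q_\omega>1$, and $q=\max_\omega q_\omega$.

Let $L_\omega$ be the linear span of the image of $\Phi^\omega$. It is invariant. It projects onto $\R^I$ when $\pi_I\Phi^\omega$ is somewhere a submersion, so $Q_\omega:=Q(L_\omega)\ge q_\omega$. By analyticity, $G_\omega$ gives no mass to a subspace that does not contain $L_\omega$. Hence $G$ is flat if and only if
\begin{equation}\label{flat}
Q_\omega=q\quad\text{for every $\omega$ with }q_\omega=q.
\end{equation}
This proves the first two assertions.

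For \eqref{local} we may replace $v$ by $X_F$, and the $\Delta$-ball by $x_0+D_r[-1,1]^k$. Put
\[
\phi^r(\eps)=-\log\P\Big\{\sup_{[-1,1]^k}|X_{F_r}-X_{F_r}(0)|\le\eps\Big\},\qquad\eps_\lambda=\lambda^{-1}(\log\lambda)^{\iota_0/2}.
\]
It suffices to show that, for some $\delta'>0$ and all large $\lambda\le r^{-\delta'}$,
\begin{equation}\label{goal2}
\phi^r(c\eps_\lambda)\ge c\lambda^q,\qquad\phi^r(C\eps_\lambda)\le C\lambda^q.
\end{equation}

\emph{Step 2: the first bound in \eqref{goal2}.}
Choose $\omega$ with $q_\omega=q$, and with $Q_\omega>q$ if $\iota_0=1$. Choose $I$ with $Q_I=q$ and a small cube $J\subset\cO$ near which $\pi_I\Phi^\omega$ is part of a coordinate system. Fix a smooth probability density on $J$, and let $e^t=\lambda/r$. Let $\mu$ and $\mu^0$ be the images of this density under $s\mapsto D_r\Phi(t\omega+s)$ and $s\mapsto D_\lambda\Phi^\omega(s)$.

Since $m(t\omega+s)=2t+O(1)$, we have $\lambda^{-2}\mu\le CF_r$. By \eqref{approx}, if $\delta'$ is small,
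\[
|\widehat\mu-\widehat{\mu^0}|\le\lambda^Cr^c\le\lambda^{-q}\quad\text{on }[-2,2]^k.
\]
Every unit cube has $\mu^0$-measure at most $C\lambda^{-q}$. Parseval's identity with a Gaussian weight then gives $\int_{[-2,2]^k}|\widehat{\mu^0}|^2\le C\lambda^{-q}$, and the same bound follows for $\mu$.

Let $\Pi$ be the orthogonal projection on $L_\omega$. It commutes with $D_\lambda$. The functions $x\cdot\Phi^\omega$, with $x$ a unit vector in $L_\omega$, form a compact family of nonconstant analytic functions. By \eqref{vdc}, $|\widehat{\mu^0}(x)|\le C|D_\lambda\Pi x|^{-c}$. With $N=\lambda^q$, the set in \eqref{peak} therefore has measure at most $(\log\lambda)^C\lambda^{-Q_\omega}$.

Remark \ref{Rmk:lower} now gives $\phi_\mu(2u)\ge c\lambda^q$ with $u=c(\log\lambda)^{\iota_0/2}$. By the Khatri--\v Sid\'ak inequality,
\[
\P\{\sup|X_\mu-X_\mu(0)|\le u\}\ \P\{|X_\mu(0)|\le u\}\le e^{-\phi_\mu(2u)}.
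\]
The second factor is bounded below, so Anderson's inequality completes this step.

\smallskip
\emph{Step 3: the second bound in \eqref{goal2}.}
We first bound covering numbers by volumes of projections, an idea that goes back to Vitushkin; see \cite{YC}. For $\lambda'\ge1$ let
\[
\Sigma=D_r\Phi^\omega(\cO)\cap D_{\lambda'}[-1,1]^k.
\]
The set $\Phi^\omega(\cO)$ is globally subanalytic. Indeed, it is the image of $(0,1]^k$ under a map whose coordinates are functions analytic near $[0,1]^k$, divided by monomials. So the sets $\Sigma$, and those obtained from them by coordinate projections and by adding unit coordinate segments, belong to finitely many globally subanalytic families. The members of such a family meet each line in a bounded number of intervals \cite{vdD}.

Hence, for any of these sets $S$, adding a unit segment in direction $j$ increases the volume by at most $C$ times the volume of the projection of $S$ along that direction. By induction,
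\begin{equation}\label{cover}
|\Sigma+[0,1]^k|\le C\sum_I|\pi_I\Sigma|\le C(\lambda')^{q_\omega}.
\end{equation}
Here the term $I=\emptyset$ counts as $1$, and the terms with $Q_I>q_\omega$ vanish.

Fix a small $\delta_1>0$. For $0\le i\le\delta_1\log(1/r)$, let $F_{\omega,i}$ be the restriction of $F_r$ to $D_r\Phi(\Gamma_\omega)\cap\{e^i<\rho\le e^{i+1}\}$. By \eqref{approx}, its support is within distance $1$ of $D_r\Phi^\omega(\cO)\subset L_\omega$. Together with \eqref{cover}, this gives
\[
\|F_{\omega,i}\|\le Ce^{-2i},\qquad V(F_{\omega,i})\le Ce^{q_\omega i},\qquad H(F_{\omega,i})\le Ce^{Q_\omega i}.
\]
Define $n$ by $e^{q_\omega n}=\lambda^q$. Apply Proposition \ref{Prop:upper} to $\sum_iF_{\omega,i}$ with
\[
N=\lambda^q,\qquad\sigma=e^{-n},\qquad d_i=1+|i-n|,\qquad A=e^{1+(Q_\omega-q_\omega)n}.
\]
The resulting radius $C\lambda^{-q/q_\omega}\sqrt{\log A}$ is at most $C\eps_\lambda$. This is clear if $q_\omega<q$ or $\iota_0=1$, and it follows from \eqref{flat} otherwise.

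By \eqref{rest}, the remaining part of $F_r$ in the shell $\{e^i<\rho\le e^{i+1}\}$, $i\ge0$, has mass at most $Cr^{c}e^{-i}$. Apply Proposition \ref{Prop:upper} to these parts with $N=1$, $\sigma=r^{c/2}$, $A=e$ and $d_i=1+i$. The radius is $Cr^{c/2}\le C/\lambda$ if $\delta'$ is small.

Finally, $\int_{\rho\le1}|\xi|^2F_r(d\xi)\le C$ because every $\alpha_j<1$. So the increments of the part with $\rho\le1$ are Lipschitz in $L^2$. By Taylor's formula they are within $\lambda^{-2}$ of a space of dimension $C(\log\lambda)^k$. Lemma \ref{Lem:chain} bounds their small ball function at radius $C/\lambda$ by $C(\log\lambda)^{k+1}$. Adding the estimates for these independent parts proves \eqref{goal2}, and hence \eqref{local}.

\smallskip
\emph{Step 4: the law of the iterated logarithm.}
We follow the Borel--Cantelli scheme of \cite{LX}, with orthogonal projections in place of the harmonizable-type representation. Let $\psi(r)$ be the denominator in \eqref{LIL}, and let $B(r)=\{x:\Delta(x,x_0)\le r\}$. For each fixed $M>0$ and small $r$, \eqref{local} gives
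\begin{equation}\label{BC}
(\log(1/r))^{-CM^{-q}}\le\P\Big\{\sup_{B(r)}|v-v(x_0)|\le M\psi(r)\Big\}\le(\log(1/r))^{-cM^{-q}},
\end{equation}
with $c,C$ independent of $M$. For small $M$ the right-hand side is summable along $r=e^{-j}$. Since $\psi(e^{-j})\asymp\psi(e^{-j-1})$, the lower limit in \eqref{LIL} is almost surely positive.

By Assumption \ref{a1}, the Cameron--Martin space of $v$ consists of the functions $\varphi(x)=\Re\int e^{ix\cdot\xi}y(\xi)F(d\xi)$ on $T$, and its norm is equivalent to the least possible $\|y\|_{L^2(F)}$. Smooth functions are dense in this space. We can thus write $v=\sum_n\zeta_n\varphi_n$, with independent standard normal $\zeta_n$ and smooth $\varphi_n$. The oscillation of each $\varphi_n$ on $B(r)$ is $O(r^{1+c})=o(\psi(r))$. By Kolmogorov's zero--one law, the lower limit is almost surely constant.

It remains to show that it is finite. If $\Delta(x,x')\le e^{-j}$, the $L^2(F)$-norm of $e^{ix\cdot\xi}-e^{ix'\cdot\xi}$ on the shell $\{e^l\le1+\rho<e^{l+1}\}$ is at most $Ce^{-j-c|l-j|}$. This shows that $\|v(x)-v(x')\|_{L^2}\le C\Delta(x,x')$. With the Cauchy--Schwarz and Young inequalities, it also shows that every Cameron--Martin function of norm $1$ satisfies
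\begin{equation}\label{Besov}
\sum_{j\ge j_0}e^{2j}\sup_{B(e^{-j})}|\varphi-\varphi(x_0)|^2\le C,
\end{equation}
where $j_0$ is large and fixed.

We construct radii $r_n=e^{-j_n}$ and increasing subspaces $\cH_n$ of the Gaussian space of $v$, with $\cH_1=\{0\}$ and $\dim\cH_n\le Cn^{3Q+1}$. Given $\cH_n$, sum \eqref{Besov} over the functions $\varphi(x)=\E[\zeta v(x)]$, where $\zeta$ runs through an orthonormal basis of $\cH_n$. This yields $j_n\in(j_{n-1},j_{n-1}+Cn^{3Q+7}]$ such that the projection of $v(x)-v(x_0)$ on $\cH_n$ has norm at most $r_nn^{-3}$ for all $x\in B(r_n)$. Form $\cH_{n+1}$ by adjoining these increments at the $O(n^{3Q})$ points of an $r_nn^{-3}$-net of $B(r_n)$.

Let $v_n(x)$ be the projection of $v(x)-v(x_0)$ on $\cH_{n+1}\ominus\cH_n$. The processes $v_n$ are independent, and $\log(1/r_n)\le n^C$ for $n\ge2$. If $M$ is large, \eqref{BC} and Anderson's inequality give
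\[
\P\Big\{\sup_{B(r_n)}|v_n|\le M\psi(r_n)\Big\}\ge1/n
\]
for large $n$. Almost surely, infinitely many of these events occur.

On $B(r_n)$, the remainder $v-v(x_0)-v_n$ has standard deviation at most $Cr_nn^{-3}$ and canonical metric at most $C\Delta$. By Dudley's bound its expected supremum is at most $Cr_nn^{-3}\sqrt{\log n}$. Since $\psi(r_n)\ge cr_n/\log n$, the remainder is $o(\psi(r_n))$ almost surely. Hence $\kappa\le M$.
\end{proof}

\section{Linear SPDEs with constant coefficients}

Let $P$ be a nonzero real polynomial. Let $\dot W$ be a stationary Gaussian noise on $\R^k$ with an even tame spectral density $h$, so that $\E W(\varphi)^2=\|\varphi\|_h^2$. White noise corresponds to constant $h$. We consider two kinds of solutions of \eqref{spde}.

The first is available for every $P$. Put $\widetilde P(\xi)^2=\sum_\beta|P^{(\beta)}(i\xi)|^2$, which is a temperate polynomial. By \cite[Theorem 10.2.1]{Ho}, $P(\partial)$ has a fundamental solution $E$ such that $\widetilde P\,\widehat{\varphi E}$ is bounded for all $\varphi\in C_c^\infty$. We may take $E$ real. Let $\chi\in C_c^\infty$ be real and equal to $1$ near $T$. The \emph{local solution} $u(x)=W(\chi E(x-\cdot))$ solves \eqref{spde} near $T$.

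The second is the \emph{mild solution} of an evolution equation with zero initial data. Here $k=1+d$, $T\subset(0,\infty)\times\R^d$, and $h=h(\xi)$ depends only on the spatial frequency. We assume that $P(\lambda,i\xi)$ is monic in $\lambda$ and satisfies Petrovsky's condition: for some $\lambda_0>0$, all its roots $\lambda_j(\xi)$ have real part at most $\lambda_0-1$. With $E$ now the forward fundamental solution,
\[
u(t,x)=\int_0^t\!\!\int_{\R^d}E(t-s,x-y)\,W(ds,dy).
\]

\begin{theorem}\label{Thm:SPDE}
\begin{enumerate}
\item[(i)] If $h$ is temperate and $f=h/\widetilde P^2$ is integrable, the local solution satisfies Assumptions \ref{a1} and \ref{a2}.
\item[(ii)] If $f(\tau,\xi)=h(\xi)|P(\lambda_0+i\tau,i\xi)|^{-2}$ is integrable, the mild solution satisfies Assumption \ref{a1}.
\end{enumerate}
Consequently \eqref{SB} holds in case {\rm(i)}, and in case {\rm(ii)} when $f$ is temperate. In both cases \eqref{local} and \eqref{LIL} hold when $f$ satisfies Assumption \ref{a3}.
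\end{theorem}

\begin{proof}
In both cases $f$ is tame. By Minkowski's inequality, multiplication by a test function is bounded for $\|\cdot\|_{f'}$ whenever $f'$ is temperate. Let $\theta=\sum_ia_i\delta_{x^i}$ be supported in $T$. Put $y=\check E*\theta$, where $\check E(x)=E(-x)$, so that $P(-\partial)y=\theta$.

(i) The variance to be estimated is $\|\chi y\|_h^2$. We have $\chi y=\chi\cdot((\varphi\check E)*\theta)$ for a fixed test function $\varphi$, so $\|\chi y\|_h\le C\|\theta\|_f$. Let $\chi_1\in C_c^\infty$ equal $1$ near $T$ and be supported in the interior of $\{\chi=1\}$. Then $\theta=\chi_1P(-\partial)(\chi y)$. Since $|P(i\xi)|\le\widetilde P(\xi)$, this gives $\|\theta\|_f\le C\|\chi y\|_h$.

(ii) The variance is $\|\mathbf 1_{t>0}\,y\|_h^2$. Each factor $|\lambda_0+i\tau-\lambda_j(\xi)|$ is at least $1$, so $f$ is temperate in $\tau$, uniformly in $\xi$. Multiplication by a test function of $t$ is therefore bounded for $\|\cdot\|_f$. As the noise is white in time,
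\[
\|\mathbf 1_{t>0}\,y\|_h\le\|e^{\lambda_0t}y\|_h=\|e^{\lambda_0t}\theta\|_f\le C\|\theta\|_f.
\]
Conversely, $\theta=\chi_1(t)P(-\partial)(\mathbf 1_{t>0}\,y)$ for a suitable $\chi_1\in C_c^\infty(0,\infty)$. Since $|P(i\tau,i\xi)|\le C|P(\lambda_0+i\tau,i\xi)|$, we get $\|\theta\|_f\le C\|\mathbf 1_{t>0}\,y\|_h$.

By \eqref{F}, the measure $F$ has a moment of positive order. So in both cases $u$ has a continuous version on $T$.
\end{proof}

\section{Examples}

We close with several computations of the exponents.

\smallskip
\emph{The strongly LND rates.}
For $f=(1+\rho)^{-Q-2}$, the sets $\Lambda_t$ are comparable to boxes. Thus $p=Q/(Q+2)$ and $\nu=\iota=0$. The tangent measure is absolutely continuous, and we recover the rates of \cite{LX}.

\smallskip
\emph{Fractional Brownian sheets.}
Away from the coordinate hyperplanes, the sheet with indices $\alpha_j$ satisfies Assumption \ref{a1} with $f=\prod_j(1+\xi_j^2)^{-\alpha_j-1/2}$. This is classical for $k=1$, and comparability of covariances is preserved by tensor products. Let $\alpha=\min_j\alpha_j$ occur $\nu+1$ times. Then $p=1/(2\alpha+1)$, and $f$ is flat exactly when $\nu=0$. Theorem \ref{Thm:SB} gives the rates of \cite{T94,MS,BL,BNU}, including $\eps^{-2}\log^{2k-1}(1/\eps)$ for the Brownian sheet. The tangent measure is carried by the axes, so $q=1/\alpha$ and $\iota_0=0$.

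\smallskip
\emph{Heat equation with dispersion.}
Consider the mild solution of
\[
\partial_tu-\partial_x^2u+\partial_x^3u=\dot W
\]
with space-time white noise. Here $f\asymp(1+\xi^2+|\tau-\xi^3|)^{-2}$ is temperate. As for the heat equation, $|\Lambda_t|\asymp t^{-3/4}$. But after a linear rescaling, $\Lambda_t$ is a neighborhood of width $t^{1/4}$ of an arc of the cubic $\tau=\xi^3$, so $f$ is not flat. Therefore
\[
\phi(\eps)\asymp\eps^{-6}\log^3(1/\eps).
\]
Assumption \ref{a3} holds with $\rho=|\tau|^{1/6}+|\xi|^{1/2}$, so $Q=8$. The tangent measure is a multiple of $\xi^{-2}d\xi$ on the cubic. Thus $q=6$ and $\iota_0=1$.

\smallskip
\emph{A hypoelliptic equation with a logarithm.}
Take white noise on $\R^2$ and $P(i\xi)=1+\xi_1^6+\xi_2^6+\xi_1^4\xi_2^4$. Then $\widetilde P(\xi)\asymp P(i\xi)$ and $|\Lambda_t|\asymp t^{-1/8}\log(1/t)$. Hence $\phi(\eps)\asymp\eps^{-2/7}\log^{9/7}(1/\eps)$.

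\smallskip
\emph{The wave equation.}
Let $h(\xi)=|\xi|^{\beta-d}$ with $0<\beta<\min(2,d)$. Assumption \ref{a3} holds with all $\alpha_j$ equal to $\alpha=1-\beta/2$, and the tangent measure has a positive density on the light cone. So \eqref{LIL} holds with $q=d/\alpha$. For $d=1$ the cone is a pair of lines and $\iota_0=0$, whereas $\iota_0=1$ for $d\ge2$.

\begin{thebibliography}{99}

\bibitem{An} T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, \emph{Proc. Amer. Math. Soc.} 6 (1955).

\bibitem{BL} E. Belinsky and W. Linde, Small ball probabilities of fractional Brownian sheets via fractional integration operators, \emph{J. Theoret. Probab.} 15 (2002).

\bibitem{BNU} D. Bilyk, S. Neumayer and T. Ullrich, The small ball problem for the Brownian sheet: sharp bounds via entropy numbers in $L_\infty$, arXiv:2611.09495 (2026).

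\bibitem{CLX} L. Chen, C. Y. Lee and P. Xia, Strong local nondeterminism for stochastic time-fractional slow and fast diffusion equations, arXiv:2602.05317 (2026).

\bibitem{vdD} L. van den Dries, A generalization of the Tarski--Seidenberg theorem, and some nondefinability results, \emph{Bull. Amer. Math. Soc.} 15 (1986).

\bibitem{DKLL} T. Dunker, T. K\"uhn, M. Lifshits and W. Linde, Metric entropy of integration operators and small ball probabilities for the Brownian sheet, \emph{J. Approx. Theory} 101 (1999).

\bibitem{Eh} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} 53 (1983).

\bibitem{Hi} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, \emph{Ann. of Math.} 79 (1964).

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{HL} J. Hu and C. Y. Lee, Sharp regularity and small ball probabilities for the stochastic heat equation on bounded domains, arXiv:2609.08718 (2026).

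\bibitem{Kh} C. G. Khatri, On certain inequalities for normal distributions and their applications to simultaneous confidence bounds, \emph{Ann. Math. Statist.} 38 (1967).

\bibitem{KL} J. Kuelbs and W. V. Li, Metric entropy and the small ball problem for Gaussian measures, \emph{J. Funct. Anal.} 116 (1993).

\bibitem{Lee} C. Y. Lee, The Hausdorff measure of the range and level sets of Gaussian random fields with sectorial local nondeterminism, \emph{Bernoulli} 28 (2022).

\bibitem{LX} C. Y. Lee and Y. Xiao, Chung-type law of the iterated logarithm and exact moduli of continuity for a class of anisotropic Gaussian random fields, arXiv preprint (2021); \emph{Bernoulli} 29 (2023).

\bibitem{MS} D. M. Mason and Z. Shi, Small deviations for some multi-parameter Gaussian processes, \emph{J. Theoret. Probab.} 14 (2001).

\bibitem{Mo} J. Mourtada, Quantitative characterization of Gaussian small ball probabilities, arXiv:2611.17071 (2026).

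\bibitem{Si} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, \emph{J. Amer. Statist. Assoc.} 62 (1967).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{T93} M. Talagrand, New Gaussian estimates for enlarged balls, \emph{Geom. Funct. Anal.} 3 (1993).

\bibitem{T94} M. Talagrand, The small ball problem for the Brownian sheet, \emph{Ann. Probab.} 22 (1994).

\bibitem{Wa} S. Watanabe, \emph{Algebraic Geometry and Statistical Learning Theory}, Cambridge University Press, 2009.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
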